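# A short proof of the sharp Hardy inequality for orthogonal expansions in $H^p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Plewa's Hardy inequality for orthonormal expansions in $H^p$, $0<p\le1$, of its sharpness, and of its applications to the Laguerre, Hermite and Jacobi systems. All dimensions and the full parameter ranges are covered. The general inequality follows from one estimate for finite partial sums. In the applications, no derivative of a special function or of a kernel is computed. A size bound near the real axis gives the inequality through Cauchy's estimates, and a scaling limit gives sharpness.

## 1. Results and background

### Setting

Let $\mathbb N=\{0,1,\dots\}$, $0<p\le 1$, $p\le s\le2$ and $\gamma>0$. Put
$$\nu=d\Big(\frac1p-1\Big),\qquad P=\lfloor\nu\rfloor,\qquad \sigma=\nu+\frac d2,$$
$$E=2\gamma\sigma s+d\Big(1-\frac s2\Big)=\frac{(2-p)sd\gamma}{p}+\frac{(2-s)d}{2}.$$

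Let $X\subset\mathbb R^d$ be a convex Lipschitz domain. An *atom* is a function $a$ that vanishes outside $B\cap X$ for some ball $B$, satisfies $\|a\|_2\le|B|^{1/2-1/p}$, and annihilates polynomials of degree at most $P$. As in [8], we use the atomic description of $H^p(X)$. Its elements are the distributions $f=\sum c_ja_j$ with atoms $a_j$ and $(c_j)\in\ell^p$, and $\|f\|_{H^p}^p=\inf\sum|c_j|^p$.

Let $(\varphi_n)_{n\in\mathbb N^d}$ be an orthonormal basis of $L^2(X)$. Assume that each $\varphi_n$ extends to an element of the Lipschitz–Zygmund space $\Lambda_\nu(\mathbb R^d)$, where $\Lambda_0=BMO$. By classical duality [10], such a function defines a continuous functional on $H^p$. This defines the coefficients:
$$\langle f,\varphi_n\rangle=\sum_j c_j\int a_j\overline{\varphi_n}.\tag{1}$$

The Abel means $R_rf=\sum_n r^{|n|}\langle f,\varphi_n\rangle\varphi_n$ satisfy *condition* (C) if the following holds. They are integral operators, $R_rf(y)=\int_X R_r(x,y)f(x)\,dx$, with kernels of class $C^P$ in $x$, and for some finite set $\Delta\subset(\nu-P,\infty)$,
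$$\Big\|R_r(x,\cdot)-\sum_{|m|\le P}\frac{\partial_x^mR_r(x',\cdot)}{m!}(x-x')^m\Big\|_2\lesssim\sum_{\delta\in\Delta}\frac{|x-x'|^{P+\delta}}{(1-r)^{(d+2P+2\delta)\gamma}}\tag{C}$$
for $0<r<1$ and $x,x'\in X$ with $|x-x'|\le1/2$. In [8] the analogous bounds of lower order are also assumed.

### The theorems

The main result of [8] consists of an inequality (Theorem 2.4 there) and its sharpness (Propositions 2.5 and 2.7, and Remark 2.8). They are contained in Theorems A and B.

**Theorem A.** *If (C) holds, then*
$$\sum_{n\in\mathbb N^d}\frac{|\langle f,\varphi_n\rangle|^s}{(|n|+1)^E}\lesssim\|f\|_{H^p}^s,\qquad f\in H^p(X).\tag{H}$$

**Theorem B.** *Let $(\varphi_n)$ be a tensor product of $d$ one-dimensional systems, on intervals containing $(0,c)$. Put $Q=\lfloor1/p-1\rfloor$. Suppose that each factor $(\varphi_k)$ satisfies one of the following conditions, where $\tau=2\gamma b+\gamma-\frac12$.*

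- *(a) For some $b>Q$, the function $\varphi_k$ has constant sign and $|\varphi_k(u)|\simeq k^\tau u^b$ on $(0,ck^{-2\gamma})$, uniformly in $k\ge1$.*
- *(b) For some real $b$, the derivative $\varphi_k^{(Q+1)}$ exists, has constant sign and satisfies $|\varphi_k^{(Q+1)}(u)|\simeq k^\tau u^{b-Q-1}$ on $(0,ck^{-2\gamma})$, uniformly in $k\ge1$.*
- *(c) With suitable signs, $\pm k^{1/2-\gamma}\varphi_k(k^{-2\gamma}t)\to\Phi(t)$ locally uniformly on $(0,c)$ as $k\to\infty$ through even integers, where $\Phi$ is continuous and is not a polynomial.*

*Then (H) fails if its terms are multiplied by any positive sequence $\omega(|n|)\to\infty$. In particular, $E$ cannot be lowered.*

The hypotheses in [8] are (a) or (b) with the restriction $b>1/p-1$.

For the applications, put
$$\ell_k^\alpha(z)=\Big(\frac{k!}{\Gamma(k+\alpha+1)}\Big)^{1/2}L_k^\alpha(z)e^{-z/2},\qquad \mathcal A=\mathbb N\cup(\nu,\infty),$$
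and consider the following orthonormal bases of $L^2(I)$.

1. **Standard Laguerre.** Here $I=(0,\infty)$, $\gamma=\frac12$, $\frac\alpha2\in\mathcal A$, and $\varphi_k(u)=u^{\alpha/2}\ell_k^\alpha(u)$.
2. **Laguerre of Hermite type.** Here $I=(0,\infty)$, $\gamma=\frac14$, $\alpha+\frac12\in\mathcal A$, and $\varphi_k(u)=\sqrt2\,u^{\alpha+1/2}\ell_k^\alpha(u^2)$.
3. **Generalized Hermite.** Here $I=\mathbb R$, $\gamma=\frac14$, $\kappa\in2\mathbb N\cup(\nu,\infty)$, and
$$\varphi_{2k}(u)=(-1)^k|u|^\kappa\ell_k^{\kappa-1/2}(u^2),\qquad \varphi_{2k+1}(u)=(-1)^k|u|^\kappa u\,\ell_k^{\kappa+1/2}(u^2).$$
4. **Jacobi.** Here $I=(0,\pi)$, $\gamma=\frac12$, $\alpha+\frac12,\beta+\frac12\in\mathcal A$, and, with normalizing constants $A_k\sim\sqrt{2k}$,
$$\varphi_k(u)=A_k\big(\sin\tfrac u2\big)^{\alpha+1/2}\big(\cos\tfrac u2\big)^{\beta+1/2}P_k^{\alpha,\beta}(\cos u).$$

**Theorem C.** *For a $d$-fold tensor product of systems from any one of these families, (H) holds and $E$ is sharp. The parameters may vary with the coordinate. Thus $E=d+sd(1/p-1)$ in families 1 and 4, and $E=d+sd(2-3p)/(4p)$ in families 2 and 3.*

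This contains Theorems 3.5, 4.9, 4.13 and 5.9 of [8].

### Earlier proofs

Kanjin [4] began the study of (H) for Hermite and Laguerre expansions. Satake [9] treated Laguerre expansions with $p<1$, and Kanjin and Sato [5] treated Jacobi expansions. For Hermite functions, the correct exponent was reached by Radha and Thangavelu [7] for $d\ge2$, and by Li, Yu and Shi [6] on $H^1(\mathbb R)$.

To my knowledge, the only proof in the generality above is Plewa's [8].

- The inequality is proved with a Beta integral over Abel means, followed by a Cauchy-sequence argument in weighted $\ell^s$.
- Sharpness uses step-function atoms obtained by solving a linear system explicitly.
- The applications rest on more than twenty lemmas and propositions, mostly upper and lower bounds for derivatives of arbitrary order.

Chen and Xiao [1] later gave a short proof of the inequality for the ordinary Hermite functions with $s=p$. It relies on the atomic and duality theory of Hardy spaces associated with the Hermite operator. It does not cover Theorem A, the other systems, or sharpness.

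### What is new

The theorems are essentially Plewa's, apart from criterion (c) and the minor strengthenings in Theorem B. The contribution here is the proof, which uses no result from [8] or [1].

- Theorem A is reduced to the single inequality (3) below, which does not involve $s$. It concerns finite partial sums, so the passage from atoms to $H^p$ takes one line.
- Theorem B is proved with a rescaled bump function, either differentiated or given a small correction. Criterion (c) removes all need for lower bounds on derivatives in the applications.
- Cauchy's estimates replace all the upper bounds on derivatives. For families 1–3 we evaluate the Hille–Hardy kernel at $(z,\bar z)$. There its Bessel factor has a real argument, and only the size of that factor matters.

The individual tools are classical. Splitting frequencies at the scale of an atom is standard [1, 6, 8], and dyadic blocks are used in [1]. Inequality (3) is modelled on the Hardy–Littlewood theorem on integral means [2, Theorem 5.11]; versions for Abel means appear in [6, 8]. Bounding derivatives through growth in the complex plane is an old method for Bernstein inequalities. Rescaling to a Bessel limit is familiar from transference arguments such as Igari's [3].

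Throughout, $N\ge1$ is an integer and
$$\lambda=N^{2\gamma},\qquad r=1-\frac1{2N}.$$
By Bernoulli's inequality, $r^k\ge\frac12$ for $0\le k\le N$. Implicit constants never depend on $N$, on the indices $k,n$, or on the atom.

## 2. Proof of Theorem A

Put $S_Nf=\sum_{|n|<N}\langle f,\varphi_n\rangle\varphi_n$ and $T_Nf=\lambda^{-\sigma}\|S_Nf\|_2$. Let $a$ be an atom whose ball $B$ has diameter $\rho$. Then $\|a\|_2\lesssim\rho^{-\sigma}$ and $\|a\|_1\lesssim\rho^{-\nu}$.

Suppose $\lambda\rho\le\frac12$. In the integral for $R_ra$, subtract the Taylor polynomial of the kernel at a point of $B\cap X$. Minkowski's inequality and (C) give, with $\mu=P+\min\Delta>\nu$,
$$\|S_Na\|_2\le2\|R_ra\|_2\lesssim\lambda^{d/2}(\lambda\rho)^\mu\|a\|_1.\tag{2}$$
If $\lambda\rho>\frac12$, use $\|S_Na\|_2\le\|a\|_2$ instead. In both cases
$$T_Na\lesssim\min\{(\lambda\rho)^{\mu-\nu},(\lambda\rho)^{-\sigma}\}.$$
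Summing two geometric series gives $\sum_{N\in\mathcal D}(T_Na)^p\lesssim1$, where $\mathcal D=\{1,2,4,\dots\}$.

Let $f=\sum c_ja_j$. Since $S_N$ involves finitely many coefficients, (1) gives $(T_Nf)^p\le\sum_j|c_j|^p(T_Na_j)^p$. Hence
$$\sum_{N\in\mathcal D}(T_Nf)^p\lesssim\|f\|_{H^p}^p.\tag{3}$$
The block $N/2<|n|+1\le N$ has at most $N^d$ elements. By Hölder's inequality on each block, and then by (3) and $s\ge p$,
$$\sum_n\frac{|\langle f,\varphi_n\rangle|^s}{(|n|+1)^E}\lesssim\sum_{N\in\mathcal D}N^{d(1-s/2)-E}\|S_Nf\|_2^s=\sum_{N\in\mathcal D}(T_Nf)^s\lesssim\|f\|_{H^p}^s.\qquad\square$$

Condition (C) was used only to obtain the bound (2) for $\|S_Na\|_2$, with some $\mu>\nu$.

## 3. Proof of Theorem B

For one factor, put $g_{k,N}(t)=N^{1/2-\gamma}\varphi_k(t/\lambda)$ for $0<t<c$.

**Claim.** There are $\eta\in(0,1)$ and a bounded real function $\psi$, compactly supported in $(0,c)$ and annihilating polynomials of degree at most $Q$, such that
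$$\Big|\int\psi\, g_{k,N}\Big|\gtrsim1\qquad\text{for all large $N$ and all even }k\in[\eta N,N].\tag{4}$$

In cases (a) and (b), take $\eta=\frac12$ and fix a nonzero $\chi\in C_c^\infty(0,c)$ with $\chi\ge0$.

*Case (a).* Here $g_{k,N}$ has constant sign and $|g_{k,N}(t)|\simeq t^b$. Choose bounded functions $\xi_0,\dots,\xi_Q$ supported in $[c/3,2c/3]$ with $\int t^i\xi_j=\delta_{ij}$ for $i,j\le Q$. The polynomials dual to the monomials on that interval will do. For $0<\varepsilon<1$, the function
$$\psi(t)=\chi(t)-\sum_{j=0}^Q\Big(\int u^j\chi(u)\,du\Big)\varepsilon^{-j-1}\xi_j(t/\varepsilon)$$
has the required vanishing moments. We have $|\int\chi g_{k,N}|\simeq1$, while the sum contributes $O(\varepsilon^{b-Q})$ to the integral in (4). Fix $\varepsilon$ small.

*Case (b).* Here $g_{k,N}^{(Q+1)}$ has constant sign and $|g_{k,N}^{(Q+1)}(t)|\simeq t^{b-Q-1}$. Take $\psi=\chi^{(Q+1)}$ and integrate by parts.

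*Case (c).* The distribution $\Phi^{(Q+1)}$ is nonzero. So $\int\psi\Phi\ne0$ for some $\psi=\chi^{(Q+1)}$ with real $\chi\in C_c^\infty(0,c)$. By hypothesis, $\pm g_{k,N}\to\Phi$ uniformly on $\operatorname{supp}\psi$ as $k\to\infty$ through even integers and $k/N\to1$. Thus (4) holds for $\eta$ close to $1$. This proves the claim.

Let $\psi_i$ belong to the $i$th factor, and put
$$a_N(x)=\lambda^{d/p}\prod_{i=1}^d\psi_i(\lambda x_i).$$
A multi-index $m$ with $|m|\le d(1/p-1)$ has some $m_i\le Q$. Hence $a_N$ is a fixed multiple of an atom. By (4), for large $N$ there are $\gtrsim N^d$ indices $n$ with $|n|\simeq N$ and
$$|\langle a_N,\varphi_n\rangle|\gtrsim\lambda^{\nu}N^{d(\gamma-1/2)}=\lambda^\sigma N^{-d/2}.$$
Each of them contributes $\gtrsim \lambda^{\sigma s}N^{-ds/2-E}=N^{-d}$ to the left side of (H). With the factor $\omega(|n|)$ inserted, the left side therefore tends to infinity, while $\|a_N\|_{H^p}\lesssim1$. $\square$

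## 4. Proof of Theorem C

We use three textbook facts.

**(F1) The Hille–Hardy formula** [11, (5.1.15)]. For $\alpha>-1$, $0<r<1$ and $x,y\in\mathbb C$,
$$\sum_{k\ge0}r^k\ell_k^\alpha(x)\ell_k^\alpha(y)=(1-r)^{-\alpha-1}\exp\Big(-\frac{1+r}{1-r}\,\frac{x+y}2\Big)\,\mathcal I_\alpha\Big(\frac{2\sqrt{rxy}}{1-r}\Big).$$
Here $\mathcal I_\alpha(t)=(t/2)^{-\alpha}I_\alpha(t)$ is even and entire. Since $I_\alpha(t)\sim e^t/\sqrt{2\pi t}$ as $t\to+\infty$, we have $\mathcal I_\alpha(t)\lesssim(1+t)^{-\alpha-1/2}e^t$ for $t\ge0$.

**(F2) The size of Jacobi polynomials** [11, Theorem 7.32.2 and (4.1.3)]. For $k\ge1$ and $0\le\theta\le\pi/2$,
$$|P_k^{\alpha,\beta}(\cos\theta)|\lesssim k^{-1/2}(\theta+1/k)^{-\alpha-1/2}.$$
Also $P_k^{\alpha,\beta}(-x)=(-1)^kP_k^{\beta,\alpha}(x)$.

**(F3) The Mehler–Heine formulas** [11, Theorems 8.1.1 and 8.1.3]. Locally uniformly in $t>0$,
$$k^{-\alpha}L_k^\alpha(t/k)\to t^{-\alpha/2}J_\alpha(2\sqrt t),\qquad k^{-\alpha}P_k^{\alpha,\beta}(\cos(t/k))\to(t/2)^{-\alpha}J_\alpha(t).$$

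### 4.1. Sharpness

By (F3) and $k!/\Gamma(k+\alpha+1)\sim k^{-\alpha}$, the four families satisfy (c), with $\Phi(t)$ equal respectively to
$$J_\alpha(2\sqrt t),\qquad\sqrt{2t}\,J_\alpha(2t),\qquad\sqrt t\,J_{\kappa-1/2}(\sqrt2\,t),\qquad\sqrt t\,J_\alpha(t).$$
These are nonzero analytic functions on $(0,\infty)$ with infinitely many zeros. So none is a polynomial on $(0,1)$, and Theorem B applies.

### 4.2. Reduction of the inequality to a size bound

Each factor has one or two exponents: $\alpha/2$, $\alpha+\frac12$, $\beta+\frac12$ or $\kappa$, according to the family. Fix $\mu\in(\nu,P+1)$ smaller than all those exponents that exceed $\nu$.

For a function $F$ from an open convex set $U$ to a Euclidean space $\mathbb C^M$, put
$$\|F\|_{C^\mu(U)}=\sum_{|m|\le P}\sup_U|\partial^mF|+\sum_{|m|=P}\sup_{t\ne t'}\frac{|\partial^mF(t)-\partial^mF(t')|}{|t-t'|^{\mu-P}}.$$
The Leibniz, Taylor and Cauchy estimates used below have constants independent of $M$. We shall prove, for each one-dimensional system, that
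$$F_N(t)=\lambda^{-1/2}\big(\varphi_k(t/\lambda)\big)_{0\le k<N}\qquad\text{satisfies}\qquad\|F_N\|_{C^\mu(\lambda I)}\lesssim1.\tag{5}$$

Let us check that (5) suffices. First, it gives $\varphi_k\in C^\mu(I)$. Continue $\varphi_k$ past each finite endpoint by its Taylor polynomial times a cutoff. The products $\varphi_n$ then extend to $C^\mu(\mathbb R^d)\subset\Lambda_\nu(\mathbb R^d)$, so the coefficients (1) are defined.

Next, let $X=I^d$ and $F(t)=F_N^1(t_1)\otimes\dots\otimes F_N^d(t_d)$, where $F_N^i$ belongs to the $i$th factor. By Leibniz's rule and $|v\otimes w|=|v||w|$, we have $\|F\|_{C^\mu(\lambda X)}\lesssim1$. The coordinates of $\lambda^{d/2}F(\lambda x)$ include all $\varphi_n(x)$ with $|n|<N$. For an atom $a$ with ball of diameter $\rho$, subtracting a Taylor polynomial of degree $P$ therefore gives
$$\|S_Na\|_2\le\lambda^{d/2}\Big|\int a(x)F(\lambda x)\,dx\Big|\lesssim\lambda^{d/2}(\lambda\rho)^\mu\|a\|_1.$$
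This is the bound (2), so Section 2 yields (H).

The following lemma reduces (5) to a size bound.

**Lemma.** *Let $U\subset\mathbb R$ be an open interval. Suppose that $b\ge\mu$, or $b\in2\mathbb N$, or else $b\in\mathbb N$ and $U\subset(0,\infty)$. Let $G$ be a $\mathbb C^M$-valued holomorphic function on $U^*=\{z\in\mathbb C:\operatorname{dist}(z,U)<1\}$ with $|G(z)|\le(1+|z|)^{-b}$. Then*
$$\big\||t|^bG(t)\big\|_{C^\mu(U)}\le C(b,\mu).$$

*Proof.* Let $t_0\in U$ and $V=U\cap(t_0-1,t_0+1)$. Cauchy's estimates for derivatives of order at most $P+1$ give $\|G\|_{C^\mu(V)}\lesssim(1+|t_0|)^{-b}$. The assumption on $b$ gives $\||t|^b\|_{C^\mu(V)}\lesssim(1+|t_0|)^b$. So the product is bounded in $C^\mu(V)$, uniformly in $t_0$. Hölder quotients at distance at least $1$ are controlled by the supremum norms. $\square$

### 4.3. Proof of (5) for the Laguerre and Hermite families

Define the entire function $W^\alpha(z)=N^{-(\alpha+1)/2}\big(\ell_k^\alpha(z/N)\big)_{k<N}$. Apply (F1) with $x=z/N$, $y=\bar z/N$ and $r=1-1/(2N)$. Every term of the series is nonnegative, so
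$$|W^\alpha(z)|^2\le2^{\alpha+2}e^{-2(1+r)\operatorname{Re}z}\,\mathcal I_\alpha(4\sqrt r\,|z|)\lesssim(1+|z|)^{-\alpha-1/2}e^{4(|z|-\operatorname{Re}z)}.\tag{6}$$
The last step uses $2\le4\sqrt r\le2(1+r)\le4$.

*Family 1.* We have $F_N(t)=t^{\alpha/2}W^\alpha(t)$. On $(0,\infty)^*$ we have $|z|-\operatorname{Re}z\le2$, so $|W^\alpha(z)|\lesssim(1+|z|)^{-\alpha/2}$ there. Apply the Lemma with $b=\alpha/2$.

*Family 2.* We have $F_N(t)=\sqrt2\,t^{\alpha+1/2}W^\alpha(t^2)$. Since $|z^2|-\operatorname{Re}z^2=2(\operatorname{Im}z)^2$, the bound (6) gives
$$|W^\alpha(z^2)|\lesssim(1+|z|)^{-\alpha-1/2},\qquad|\operatorname{Im}z|<1.\tag{7}$$
Apply the Lemma with $b=\alpha+\frac12$.

*Family 3.* Up to signs, the coordinates of $F_N(t)$ are among those of $|t|^\kappa G(t)$, where
$$G(z)=\big(W^{\kappa-1/2}(z^2),\;zW^{\kappa+1/2}(z^2)\big).$$
By (7), $|G(z)|\lesssim(1+|z|)^{-\kappa}$ for $|\operatorname{Im}z|<1$. Apply the Lemma with $U=\mathbb R$ and $b=\kappa$.

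### 4.4. Proof of (5) for the Jacobi family

Put $b=\alpha+\frac12\ge0$, $b'=\beta+\frac12\ge0$ and $q_k(z)=A_kP_k^{\alpha,\beta}(\cos z)$. For $0\le k<N$, (F2) gives
$$|q_k(\theta)|\lesssim(|\theta|+1/N)^{-b}(\pi-|\theta|+1/N)^{-b'},\qquad -\pi\le\theta\le\pi.$$
Hence the function
$$A_k\,\zeta^kP_k^{\alpha,\beta}\Big(\frac{\zeta+\zeta^{-1}}2\Big)\Big(1+\frac1N-\zeta\Big)^b\Big(1+\frac1N+\zeta\Big)^{b'}$$
is $O(1)$ on the unit circle. It is holomorphic for $|\zeta|<1+1/N$, so by the maximum principle it is $O(1)$ on the closed unit disc.

Take $\zeta=e^{iz}$ with $|z|\le3$ and $0\le\operatorname{Im}z\le1/N$. Then
$$|\zeta|^k\ge e^{-1},\qquad \operatorname{Re}(1\pm\zeta)\ge0,\qquad |1-\zeta|\simeq|z|,\qquad |1+\zeta|\simeq1.$$
Therefore $|1+1/N-\zeta|\simeq|z|+1/N$ and $|1+1/N+\zeta|\simeq1$. Using also $q_k(\bar z)=\overline{q_k(z)}$, we obtain
$$|q_k(z)|\lesssim(|z|+1/N)^{-b},\qquad|z|\le3,\quad|\operatorname{Im}z|\le1/N.\tag{8}$$

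The function $w(z)=(z^{-1}\sin\frac z2)^b(\cos\frac z2)^{b'}$ extends holomorphically from $(0,\pi)$ to the disc $|z|<\pi$, since neither base vanishes there. On $U=(0,2N)$ we have $F_N(t)=t^bG(t)$, where
$$G(z)=N^{-b-1/2}\,w(z/N)\big(q_k(z/N)\big)_{k<N}.$$
By (8), $|G(z)|\lesssim(1+|z|)^{-b}$ on $U^*$. The Lemma gives the bound in (5) on $(0,2N)$.

The reflection $u\mapsto\pi-u$ interchanges $\alpha$ and $\beta$, up to the signs of the $\varphi_k$. So the same bound holds on $((\pi-2)N,\pi N)$. The two intervals cover $(0,\pi N)$ and overlap in length at least $4-\pi$. This proves (5) and completes the proof of Theorem C. $\square$
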